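\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
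\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}

\title{Closed subrepresentations of rigid analytic principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed subrepresentations of the rigid analytic principal series of a pro-$p$ Iwahori subgroup, or of any Moy--Prasad subgroup of positive depth. The prime $p$, the reductive group and the parabolic subgroup are arbitrary. This extends an irreducibility criterion of Lahiri and Sorensen. For quasi-split groups we then show that a simple Verma module gives an irreducible representation of \emph{every} saturated open subgroup, whether or not it has an Iwahori factorization. The converse turns out to be false in that generality.
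\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the space of rigid analytic vectors in a $p$-adic principal series, viewed as a representation of a compact open subgroup. Let $p$ be any prime, $L/\Q_p$ a finite extension, $\bG$ a connected reductive group over $L$, and $\bP$ a parabolic $L$-subgroup. Put $G=\bG(L)$ and $P=\bP(L)$. Fix a finite extension $K/L$ and a locally $L$-analytic representation $\sigma$ of $P$ on a finite-dimensional $K$-vector space $V$. We always assume that $d\sigma$ is absolutely simple, as it is for a character. The group $G$ acts by right translations on
$$
\Ind_P^G(\sigma)=\{\phi: G\to V \text{ continuous}: \phi(bg)=\sigma(b)\phi(g) \text{ for } b\in P\}.
$$
Continuous representations $\sigma$, and $\Q_p$-analytic vectors, are covered by working with $\Res_{L/\Q_p}\bG$ over $\Q_p$.

Suppose that an open subgroup $H\subset G$ is the group of $L$-points of a rigid analytic group $\HH$ whose underlying space is a closed ball. The $\HH$-analytic vectors then decompose as
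\begin{equation}\label{decomp}
\Ind_P^G(\sigma)_{\HH\text{-an}}=\bigoplus_{g\in P\backslash G/H}\I_g(\sigma),
\end{equation}
where $\I_g=\I_g(\sigma)$ is the Banach space of those $\phi$ supported on $PgH$ for which $h\mapsto\phi(gh)$ is rigid analytic. In all cases below, $\I_g\neq0$ exactly when $\sigma$ is rigid analytic on $P\cap gHg^{-1}$. Differentiation at $g$ pairs $\I_g$ with the generalized Verma module $M=U(\g)\otimes_{U(\p)}V^*$, and we write $S^\perp\subset\I_g$ for the annihilator of a submodule $S\subset M$. Irreducibility of $\I_g$ is always meant in the topological sense.

Clozel \cite{Clo18} and Ray \cite{Ray20} studied these representations for the pro-$p$ Iwahori subgroups of $\GL_2$ and $\GL_n$. The most general result known to us is due to Lahiri and Sorensen \cite[Thm.~1.1]{LS24}. They assume that $\bG$ is split with simply connected derived group, that $\bP$ is a Borel subgroup, and that $p-1>e(L/\Q_p)h_G$, where $h_G$ is the Coxeter number. They attach a rigid group over $\Q_p$ to every saturated $p$-valued group, and show that the pro-$p$ Iwahori subgroup is such a group. Their theorem says that its representations $\I_g$ are irreducible if and only if $M$ is simple, and that they are then pairwise non-isomorphic. The theory of these groups has since been developed in \cite{LSS23} and \cite{Per26}.

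Our first result removes the hypotheses on $p$, $\bG$ and $\bP$, and describes the reducible case completely. We use the rigid structure that comes from Bruhat--Tits theory. It exists for all $p$, and it recovers that of \cite{LS24} in their range (Remark \ref{compare}).

\begin{thm}\label{mainA}
Let $H=G_{x,r}$ be a Moy--Prasad subgroup with $r>0$ or $r=0+$, for example a pro-$p$ Iwahori subgroup. Suppose that $\I_g(\sigma)\neq 0$.
\begin{itemize}
\item[(a)] The map $S\mapsto S^\perp$ is an inclusion-reversing bijection from the submodules of $M$ to the closed subrepresentations of $\I_g(\sigma)$. In particular $\I_g(\sigma)$ has finite length, equal to that of $M$, and it is irreducible if and only if $M$ is simple.
\item[(b)] Let $\sigma'$ be a second representation, with Verma module $M'$, and suppose that $\I_{g'}(\sigma')\neq0$. The space of continuous $H$-maps $\I_g(\sigma)\to\I_{g'}(\sigma')$ is isomorphic to $\Hom_\g(M',M)$ if $PgH=Pg'H$, and is zero otherwise.
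\end{itemize}
\end{thm}

The lengths are therefore given by Kazhdan--Lusztig theory. The proof expands functions in weight vectors for a cocharacter, as in \cite{LS24}. The principle that closed submodules are determined by their weight vectors goes back to F\'eaux de Lacroix \cite{FdL99}. It underlies the locally analytic theory of Orlik and Strauch \cite{OS10,OS15}, and Stanciu \cite[Thm.~3.25]{Sta21} proved the analogue of (a) for affinoid Verma modules. For intertwining operators coming from maps of Verma modules, compare \cite{Jon11}.

That method needs an Iwahori factorization of $H$. The rigid group of \cite[\S4]{LS24}, on the other hand, is defined for every saturated group, for instance every uniform one, and it is natural to ask for the criterion in this generality. One implication survives and the other does not.

\begin{thm}\label{mainB}
Take $L=\Q_p$, and let $H\subset G$ be any open subgroup with a saturated $p$-valuation. Let $\bP$ be a Borel subgroup and $\sigma=\chi$ a character. Suppose that $\I_g\neq0$.
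\begin{itemize}
\item[(a)] $\I_g$ has a unique maximal proper closed subrepresentation, namely $\soc(M)^\perp$. In particular $\I_g$ is irreducible if $M$ is simple.
\item[(b)] If $d\chi$ is a $\Z_p$-linear combination of roots, then $\I_g$ is irreducible only if $M$ is simple. For general $\chi$ this fails, already for a uniform subgroup of $\GL_2(\Q_p)$.
\item[(c)] The nonzero summands in \eqref{decomp} are pairwise non-isomorphic.
\end{itemize}
For arbitrary $\bP$ and $\sigma$, the nonzero $\I_g$ are irreducible and pairwise non-isomorphic provided that $M$ is simple and Kostant's problem for $M$ has a positive answer.
\end{thm}

Kostant's problem is recalled in Section \ref{irred}. The answer is positive, for example, when $M$ is simple with regular integral infinitesimal character. Here is how the proof of Theorem \ref{mainB} differs from the earlier arguments.
\begin{itemize}
\item It uses no weight vectors in $\I_g$. The highest weight vector from which \cite{Clo18}, \cite{Ray20} and \cite{LS24} start need not exist; see Section \ref{examples}.
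\item The reduction of $\HH$ is a unipotent group. So every nonzero closed invariant space of functions contains a function close to a nonzero constant.
\item We apply this to the space of those $f$ whose products with all algebraic sections of degree $m$ on the flag variety lie in a given subrepresentation. To see that this space is nonzero we use Joseph's solution of Kostant's problem for Verma modules, and a splitting in the style of Beilinson and Bernstein \cite{BB81}. Then we let $m\to\infty$.
\end{itemize}

Two questions remain open for a general saturated subgroup. We do not know whether $\I_g$ always has finite length, nor whether the hypothesis on Kostant's problem can be dropped when $\bP$ is not a Borel subgroup. For Moy--Prasad subgroups both are settled by Theorem \ref{mainA}.

\section{Notation}

We write $\OO$ for the valuation ring of $L$, $\pi$ for a uniformizer of $K$, and $k$ for the residue field of $K$. A superscript $a$ denotes an algebraic closure. All norms take values in $|K|$. For a normed space $W$ we let $W^\circ$ be the unit ball and put $\ov W=W^\circ/\pi W^\circ$. A subspace $W$ of a Banach space $W'$ is dense if and only if $\ov W=\ov{W'}$. We give $V$ and $\End V$ the maximum norms for a fixed basis of $V$.

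Let $\bG_\ad$ and $\bP_\ad$ be the images of $\bG$ and $\bP$ in $\GL(\Lie\bG)$, and let $X=\bP\backslash\bG$. Gothic letters denote Lie algebras tensored with $K$. Choose a cocharacter $\mu$ of $\bG$ over $L$ such that $\p$ is the sum of its non-positive weight spaces in $\g$. Write $\g=\n^-\oplus\mathfrak l\oplus\n$ according to the sign of the weight. Let $\bN$ be the unipotent subgroup with Lie algebra $\n$, and put $Y_\mu=d\mu(1)$.

For a finite-dimensional $\p$-module $V$ we put
$$
M(V)=U(\g)\otimes_{U(\p)}V^*,\qquad \J(V)=\Hom_{U(\p)}(U(\g),V).
$$
The $\g$-module $\J(V)$ is the full linear dual of $M(V)$. A linear map between such duals is called continuous if it is a transpose. We regard $\J(V)$ as a space of formal germs at $1$ of $V$-valued functions on $G$, the germ of $f$ being $u\mapsto(uf)(1)$. In particular germs can be multiplied.

If $V$ is absolutely simple, then $\n^-$ kills $V$ and $Y_\mu$ acts by a scalar $c$. So $M=M(V)$ is the direct sum over $n\ge0$ of the finite-dimensional spaces $M[n]=U(\n)[n]\otimes V^*$, and $Y_\mu$ acts on $M[n]$ by $n-c$. The module $M\otimes K^a$ lies in the BGG category, so $M$ has finite length. Its unique maximal submodule is the largest one contained in $\bigoplus_{n>0}M[n]$. Hence $M$ is simple if and only if it is absolutely simple.

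\section{Rigid analytic groups}

\begin{defn}
A \emph{ball subgroup} of $G$ is a rigid analytic group $\HH$ over $L$, together with an isomorphism of locally analytic groups from $\HH(L)$ onto an open subgroup $H\subset G$. We require the underlying space of $\HH$ to be a closed unit ball centred at the identity.
\end{defn}

Choose coordinates $Z=(Z_1,\dots,Z_d)$ on $\HH$. We view $A=K\langle Z\rangle$ as an algebra of functions on $H$, with the multiplicative Gauss norm. The adjoint action of $\HH$ on its own Lie algebra is rigid analytic, and $H$ is Zariski dense in $\HH$. So there is a homomorphism $\Ad:\HH\to\bG_\ad^{\mathrm{rig}}$, and every regular function on $\bG_\ad$ gives an element of $A$.

\begin{defn}\label{pairs}
The pair $(\HH,\bP)$ is \emph{factorizable} if there are closed subspaces $\HH_P,\DD\subset\HH$, both unit balls centred at $1$, such that $\HH_P=\Ad^{-1}(\bP_\ad)$ and multiplication $\HH_P\times\DD\to\HH$ is an isomorphism. We write $z=(z_1,\dots,z_q)$ for coordinates on $\DD$.

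The pair is \emph{graded} if in addition $\mu$, $\DD$ and $z$ can be chosen so that $\DD$ is the unit ball for an isomorphism of varieties $z:\bN\to\mathbb A^q$ satisfying $z_i(\mu(t)y\mu(t)^{-1})=t^{n_i}z_i(y)$ with all $n_i>0$.
\end{defn}

We begin with Moy--Prasad subgroups. Let $x$ be a point of the building, and let $r>0$ or $r=0+$. By \cite[\S8]{Yu15} or \cite[\S8.5]{KP23}, there is a smooth affine $\OO$-model $\mathcal H$ of $\bG$ with $\mathcal H(\OO^{\mathrm{ur}})=\bG(L^{\mathrm{ur}})_{x,r}$, and its special fibre is connected and unipotent. (We use Yu's minimal congruent filtration, which is the usual one if $\bG$ splits over a tame extension.) Let $\HH$ be the rigid generic fibre of the formal completion of $\mathcal H$.

\begin{prop}\label{MP}
$\HH$ is a ball subgroup with $H=G_{x,r}$, and $(\HH,\bP)$ is graded for every parabolic subgroup $\bP$.
\end{prop}

\begin{proof}
A smooth connected unipotent group over a finite field is an affine space. Lifting coordinates shows that $\HH$ is a ball.

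By the Iwasawa decomposition \cite[3.3.2]{Tit79}, $x$ lies in the apartment of a maximal split torus contained in $\bP$. Take for $\mu$ a cocharacter of this torus. Then $\mu((\OO^{\mathrm{ur}})^\times)$ normalizes $\mathcal H(\OO^{\mathrm{ur}})$. By the extension principle \cite[1.7]{BT84}, conjugation by $\mu$ extends to an action of $\mathbb G_m$ on $\mathcal H$. By \cite[Prop.~2.1.8, Rem.~2.1.11]{CGP15} this action defines smooth closed subgroup schemes $\mathcal P$ and $\mathcal N$, with generic fibres $\bP$ and $\bN$, such that multiplication $\mathcal P\times\mathcal N\to\mathcal H$ is an open immersion.

On the special fibre the image is an orbit of a unipotent group on an affine variety, so it is also closed \cite[Thm.~2]{Ros61}. Hence multiplication is an isomorphism on special fibres, and therefore on formal completions. In particular the special fibre of $\mathcal P$ is connected and unipotent. Let $\HH_P$ and $\DD$ be the generic fibres of the completions of $\mathcal P$ and $\mathcal N$. Both are balls, and $\HH_P=\Ad^{-1}(\bP_\ad)$ because $\bP\cap\bN=1$.

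Finally, the ring $\OO[\mathcal N]$ is non-negatively graded with degree zero part $\OO$. Lift a homogeneous basis of the cotangent module at the identity to homogeneous elements $z_i$. These generate $\OO[\mathcal N]$, by induction on the degree. They are algebraically independent for reasons of dimension.
\end{proof}

\begin{rem}\label{compare}
In the situation of \cite{LS24}, apply this construction to the pro-$p$ Iwahori subgroup of $\Res_{L/\Q_p}\bG$. Both their rigid group and ours are products of root groups and a torus part, and the root coordinates agree. The torus coordinates differ by restriction of scalars of $t\mapsto\varpi^{-1}(\exp(\varpi t)-1)$, where $\varpi$ is a uniformizer of $L$. This is an automorphism of the unit disc since $e(L/\Q_p)<p-1$. So the two rigid groups coincide. Their Verma module $\mathcal V_{d\chi}$ is the twist of $M$ by a Chevalley involution.
\end{rem}

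Now let $L=\Q_p$, and let $(H,\omega)$ be a saturated $p$-valued open subgroup of $G$. The ball subgroup $\HH$ of \cite[\S4]{LS24} is defined by the coordinates $(x_i)\mapsto h_1^{x_1}\cdots h_d^{x_d}$ of an ordered basis. As shown there, it is independent of the basis.

\begin{prop}\label{sat}
The pair $(\HH,\bP)$ is factorizable for every parabolic subgroup $\bP$.
\end{prop}

\begin{proof}
We use Lazard's correspondence \cite[IV.3.2.6]{Laz65}; see also \cite[Ch.~VII]{Sch11}. There is a valuation $\tilde\omega$ on the vector space $\Lie G$ with $\tilde\omega([Y,Y'])\ge\tilde\omega(Y)+\tilde\omega(Y')$. Put $w=\tilde\omega-\frac1{p-1}$. Then $\log$ is a bijection from $H$ onto the lattice $\Lambda=\{w>0\}$, and $\tilde\omega\circ\log=\omega$. The group law becomes the Hausdorff series $*$, whose coefficients in degree $n$ have valuation at least $-\frac{n-1}{p-1}$.

Choose an orthogonal basis $Y_1,\dots,Y_d$ for $\tilde\omega$ such that $Y_1,\dots,Y_a$ span $\Lie P$. Scale it so that $0<w(Y_i)\le1$. It is then a $\Z_p$-basis of $\Lambda$. The bound on the coefficients shows that $*$ is given in this basis by restricted power series over $\Z_p$. So the unit ball on this basis is a rigid group $\HH'$ under $*$. The same bound gives
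$$
\Psi(x):=x_1Y_1*\cdots*x_dY_d=\sum_ix_iY_i+\sum_{|I|\ge2}x^IY_I,\qquad w(Y_I)\ge\sum_jI_jw(Y_j).
$$
Modulo $p$, the $i$th coordinate of $\Psi(x)$ is therefore $x_i$ plus a polynomial in those $x_j$ with $w(Y_j)<w(Y_i)$. Hence $\Psi$ is an automorphism of the ball. Also $w(\Psi(x))=\min_iw(x_iY_i)$ for $x\in\Z_p^d$. So the elements $\exp Y_i$ form an ordered basis, and $\Psi$ is an isomorphism $\HH\to\HH'$.

Let $\HH_P=\{x_i=0\text{ for }i>a\}$ and $\DD=\{x_i=0\text{ for }i\le a\}$. Multiplication $\HH_P\times\DD\to\HH$ is an isomorphism by construction. The argument above, applied to $\Lie P$, shows that $\Psi$ maps $\HH_P$ onto the unit ball of $\Lie P$. Also $\Ad(\HH_P)\subset\bP_\ad$, since this holds on $\Q_p$-points.

Conversely, let $Y$ be a point of $\HH'$ over a finite extension such that $\Ad(Y)$ preserves $\Lie\bP$. Then so does $\Ad(tY)=\Ad(Y)^t$ for all $t\in\Z$, and hence for all $t$ in the unit disc. Differentiating at $t=0$ shows that $Y$ normalizes $\Lie\bP$. So $Y$ belongs to $\Lie\bP$.
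\end{proof}

\section{Rigid induction and reduction modulo $\pi$}

Let $\HH$ be a ball subgroup. Its group law preserves the unit ball of $A$, so $\ov\HH=\Spec k[Z]$ is a connected algebraic group. The points of $\ov\HH$ over any finite field form a $p$-group. Hence $\ov\HH$ is unipotent. We let $H$ and $\g$ act on $A\otimes V$ by right translations. Every element acts by a bounded operator.

\begin{lem}\label{unip}
A closed subspace $W\subset A\otimes V$ is $H$-stable if and only if it is $\g$-stable. In that case $\ov W$ is stable under $\ov\HH$, and it contains a nonzero constant function if $W\ne0$.
\end{lem}

\begin{proof}
For $f\in A\otimes V$ we can write $hf=\sum_IZ(h)^If_I$, where $f_I\in A\otimes V$ tends to zero and $\|f_I\|\le\|f\|$. Let $\ell$ be a continuous linear form. The function $h\mapsto\ell(hf)=\sum_I\ell(f_I)Z(h)^I$ lies in $A$, and its germ is $u\mapsto\ell(uf)$. So $\ell$ kills one of the sets $Hf$, $\{f_I\}$ and $U(\g)f$ if and only if it kills all three. By Hahn--Banach they have the same closed span. This proves the equivalence.

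If $W$ is stable and $f\in W^\circ$, then all $f_I$ lie in $W^\circ$. So $\ov W$ is a rational subrepresentation of $\ov A\otimes\ov V$. If it is nonzero, it contains a nonzero vector fixed by the unipotent group $\ov\HH$. Such a vector is a constant function.
\end{proof}

From now on $(\HH,\bP)$ is factorizable. The rigid induction of $\sigma$ is
$$
\I=\I(\sigma)=\{f\in A\otimes V: f(bh)=\sigma(b)f(h)\text{ for }b\in H\cap P\}.
$$
This is the summand $\I_1(\sigma)$ in \eqref{decomp}. Taking germs embeds $A\otimes V$ in the space of formal $V$-valued functions, and $\I$ in $\J(V)$.

\begin{lem}\label{restrict}
If $\sigma$ is not rigid analytic on $\HH_P$, then $\I=0$. If it is, then $\I=(A\otimes V)\cap\J(V)$, and restriction to $\DD$ is a topological isomorphism $\I\to K\langle z\rangle\otimes V$. In that case $S^\perp$ is a proper closed subrepresentation of $\I$ for every nonzero submodule $S\subset M$.
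\end{lem}

\begin{proof}
The vectors $v\in V$ for which $b\mapsto\sigma(b)v$ is rigid on $\HH_P$ form a $\p$-submodule. It contains all values of all $f\in\I$. As $V$ is simple, the first claim follows.

Suppose that $\sigma$ is rigid. The inverse of restriction sends $\varphi$ to $by\mapsto\sigma(b)\varphi(y)$. If $f\in A\otimes V$ has its germ in $\J(V)$, then $f(by)-\sigma(b)f(y)$ is a rigid function on $\HH_P\times\DD$ with zero germ. So it vanishes, and $f\in\I$.

In the same way $\J(V)=K[[z]]\otimes V$, and $M$ is its $z$-adically continuous dual. So no nonzero element of $M$ kills $\I$. Finally $S^\perp$ is closed and $\g$-stable, hence $H$-stable by Lemma \ref{unip}.
\end{proof}

\section{Verma modules and composition series}\label{graded}

In this section $(\HH,\bP)$ is graded and $\I\neq0$. We identify $\I$ with $K\langle z\rangle\otimes V$. Let $\I[n]$ be the space of $V$-valued polynomials of degree $n$, where $z_i$ has degree $n_i$. For $t$ near $1$ and $y\in\DD(L)$ we have $(\mu(t)f)(y)=\sigma(\mu(t))f(\mu(t)^{-1}y\mu(t))$. Hence
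$$
D:=c-Y_\mu=\sum_in_iz_i\frac{\partial}{\partial z_i}
$$
acts on $\I[n]$ by $n$. Every $f\in\I$ is a convergent sum $\sum_nf[n]$ with $f[n]\in\I[n]$. Comparing eigenvalues, we see that $\I[n]$ is the dual of $M[n]$ and is orthogonal to $M[n']$ for $n'\neq n$.

\begin{thm}\label{lattice}
The map $S\mapsto S^\perp$ is an inclusion-reversing bijection from the submodules of $M$ to the closed subrepresentations of $\I$.
\end{thm}

\begin{proof}
The operator $\binom Dj$ acts on $\I[n]$ by the integer $\binom nj$, which is zero for $n<j$. So $\binom Djf\to0$ as $j\to\infty$, and binomial inversion gives
$$
f[n]=\sum_{j\ge n}(-1)^{j-n}\binom jn\binom Djf.
$$
A closed subrepresentation $W$ is $D$-stable, so it contains $f[n]$ whenever it contains $f$. Thus $W$ is the closure of the sum of the spaces $W\cap\I[n]$. Every submodule of $M$ is graded as well. Since the pairings $\I[n]\times M[n]\to K$ are perfect, we obtain $W^{\perp\perp}=W$ and $S^{\perp\perp}=S$ degree by degree.
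\end{proof}

\begin{prop}\label{homs}
Suppose also that $\I(\sigma')\neq0$. Transposition identifies the continuous $H$-maps $\I(\sigma)\to\I(\sigma')$ with $\Hom_\g(M',M)$.
\end{prop}

\begin{proof}
A continuous $Y_\mu$-eigenform on $\I(\sigma)$ vanishes on all but one of the $\I[n]$, so it lies in $M$. Hence the transpose of a continuous $H$-map $T$ sends $M'$ to $M$. This restriction determines $T$, since $M'$ separates points.

Conversely, let $\theta:M'\to M$ be $\g$-linear. The map $\ell:\I(\sigma)\to V'$ given by $\ell(f)=(\theta^*f)(1)$ is continuous. So $Tf(h)=\ell(hf)$ defines a continuous $H$-map $T:\I(\sigma)\to A\otimes V'$. The germ of $Tf$ is $\theta^*f\in\J(V')$. By Lemma \ref{restrict}, $Tf\in\I(\sigma')$.
\end{proof}

\section{Approximation by algebraic functions}\label{approx}

We return to a general factorizable pair. For an algebraic representation $\tau$ of $\bP_\ad$ over $K$, let $F(\tau)$ be the space of regular functions $s:\bG_\ad\to\tau$ with $s(bg)=b\,s(g)$. It is the finite-dimensional space of sections of a homogeneous vector bundle on $X_K$.

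Let $\nu(b)=\det(\Ad(b)|\g/\p)$. This character corresponds to the anticanonical bundle, which is ample. The centre of $\mathfrak l$ acts trivially on $\End V$, and the action of $[\mathfrak l,\mathfrak l]$ integrates to the adjoint Levi group. So $\End V$ is an algebraic representation of $\bP_\ad$. We put
$$
F_m=F(\nu^m)\ \subset\ E_m=F(\nu^m\otimes\End V).
$$
We view $F_m$ inside $A$, and $E_m$ inside $A\otimes\End V$. By Lemma \ref{unip} we can fix $s_0\in F_1$ with $\|s_0-1\|<1$. It is a unit of $A$. So $\HH$ maps into the affine open set $X_0=\{s_0\ne0\}$ of $X_K$, whose coordinate ring is $B=\bigcup_ms_0^{-m}F_m$.

The algebra $C=K\langle z\rangle$ is the subalgebra of $A$ fixed by left translation by $H\cap P$. In particular $B\subset C$.

\begin{prop}\label{runge}
$B$ is dense in $C$. The restriction of $\bigcup_ms_0^{-m}E_m$ to $\DD$ is dense in $C\otimes\End V$.
\end{prop}

\begin{proof}
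Since $\ov s_0=1$, the ring $\ov B\subset\ov C=k[z]$ is the increasing union of the spaces $\ov{F_m}$. These are $\ov\HH$-stable by Lemma \ref{unip}. Let $R_m$ be the algebra generated by $\ov{F_m}$. Work over $k^a$. The group $\ov\HH$ acts transitively on $\Spec\ov C$, so it has a dense orbit on the affine variety $\Spec R_m$. Orbits of unipotent groups on affine varieties are closed \cite[Thm.~2]{Ros61}. So $\Spec\ov C\to\Spec R_m$ is an equivariant map of homogeneous spaces, and in particular it is flat. Hence $\ov C$ is flat over $\ov B$.

Let $B^+\subset B$ be the ideal of functions vanishing at $1$, and let $J$ be the ideal of $C^\circ$ generated by $(B^+)^\circ$. We claim that $C^\circ/J$ has no $\pi$-torsion. Suppose that $\pi f=\sum_ia_ib_i$ with $f,a_i\in C^\circ$ and $b_i\in(B^+)^\circ$. Apply flatness to the relation $\sum_i\ov a_i\ov b_i=0$. We find $\beta_{ij}\in B^\circ$ and $c_j,a_i'\in C^\circ$ with
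$$
a_i=\sum_j\beta_{ij}c_j+\pi a_i',\qquad \sum_i\ov\beta_{ij}\ov b_i=0.
$$
Then $b_j'=\pi^{-1}\sum_i\beta_{ij}b_i$ lies in $(B^+)^\circ$. So $f=\sum_jc_jb_j'+\sum_ia_i'b_i$ lies in $J$, as claimed.

By Definition \ref{pairs}, the origin is the only point of $\DD$ above the base point of $X$. The map $\DD\to X$ is \'etale there, because the tangent space of $\DD$ is a complement to $\Lie P$. So $J[1/\pi]=(z)C$, and the claim gives $J=(z)C^\circ$. For large $m$, the fibre of $\Spec\ov C\to\Spec R_m$ through the origin is therefore a reduced point. A map of homogeneous spaces with such a fibre is an isomorphism. Thus $\ov B=\ov C$, which is the first assertion.

The space $\bigcup_ms_0^{-m}E_m$ is the $B$-module of sections over $X_0$ of the bundle attached to $\End V$. The closure of its restriction to $\DD$ is a $C$-module, by the first assertion. Since $X_0$ is affine, this module generates the fibre of $C\otimes\End V$ at every maximal ideal of $C$. So it is all of $C\otimes\End V$.
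\end{proof}

\section{Irreducibility without a grading}\label{irred}

Kostant's problem for $M$ asks whether every $K$-linear endomorphism of $M$ which is locally finite for the adjoint action of $\g$ is given by an element of $U(\g)$. If so, one calls $M$ \emph{Kostant positive}. It suffices to check this over $K^a$. All Verma modules are Kostant positive \cite[Cor.~6.4]{Jos80}. So are the simple generalized Verma modules with regular integral infinitesimal character \cite[Thm.~4.4]{GJ81}. See \cite{Maz23} for a survey. We will work under the following hypothesis.
\begin{itemize}
\item[(K)] $M=M(V)$ is Kostant positive, and it has a simple submodule $M^\flat\simeq M(V\otimes\eta)$ for some character $\eta$ of $\bP_\ad$ defined over $K$.
\end{itemize}
If $M$ is simple and Kostant positive, then (K) holds with $\eta=1$.

If $\bP$ is a Borel subgroup, then (K) always holds with $M^\flat=\soc(M)$. Indeed, over $K^a$ a Verma module has a unique simple submodule, and this is again a Verma module \cite[Prop.~7.6.3]{Dix96}. The two highest weights differ by an element of the root lattice. By uniqueness, the submodule and this element are defined over $K$.

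\begin{lem}\label{split}
Let $V'$ be an absolutely simple $\p$-module such that $M(V')$ is simple. Let $\tau$ be a character of $\bP_\ad$ with $F(\tau)\ne0$. Then multiplication
$$
F(\tau)\otimes\J(V'\otimes\tau^{-1})\longrightarrow\J(V')
$$
has a continuous $\g$-linear section.
\end{lem}

\begin{proof}
Multiplication is the transpose of a map
$$
\iota:M(V')\longrightarrow\mathcal M=F(\tau)^*\otimes M(V'\otimes\tau^{-1}),
$$
and we need a retraction of $\iota$. Since $F(\tau)\subset\J(\tau)$, the module $F(\tau)^*$ is a nonzero quotient of $M(\tau)$. So it is graded in degrees $\ge0$, and its degree zero part is spanned by evaluation at $1$. Hence $\mathcal M$ is graded in degrees $\ge0$, and $\iota$ is bijective in degree $0$.

Let $\mathcal M'$ be the largest submodule of $\mathcal M$ contained in positive degrees. By the Poincar\'e--Birkhoff--Witt theorem, a vector of degree $n$ lies in $\mathcal M'$ if and only if it is killed by $U(\n^-)[-n]$. As $\n^-$ is dual to $\n$, this gives
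$$
\dim(\mathcal M/\mathcal M')[n]\le\dim U(\n^-)[-n]\cdot\dim V'=\dim M(V')[n].
$$
The map $M(V')\to\mathcal M/\mathcal M'$ is nonzero, so it is injective. By the inequality it is bijective. Its inverse gives the retraction.
\end{proof}

\begin{lem}\label{operators}
Assume {\rm(K)}. For all large $m$ there are a finite-dimensional representation $Q$ of $\bG_\ad$, linear maps $\Theta_\xi:\J(V)\to\J(V\otimes\nu^{-m})$ for $\xi\in Q$, and a $G$-equivariant linear map $u:E_m\otimes Q\to U(\g)$, with the following properties.
\begin{itemize}
\item[(i)] The common kernel of the $\Theta_\xi$ is the annihilator of $M^\flat$.
\item[(ii)] $u(\varepsilon\otimes\xi)f=\varepsilon\cdot\Theta_\xi(f)$ for all $\varepsilon\in E_m$, $\xi\in Q$ and $f\in\J(V)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\tau=\eta\nu^m$. For large $m$ we have $F(\tau)\ne0$, by ampleness. Compose restriction to $M^\flat$ with the section from Lemma \ref{split}:
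$$
\Theta:\J(V)\longrightarrow\J(V\otimes\eta)\longrightarrow F(\tau)\otimes\J(V\otimes\nu^{-m}).
$$
Let $Q=F(\tau)^*$ and $\Theta_\xi=(\xi\otimes1)\circ\Theta$. The second arrow is injective, so (i) holds.

The operator $f\mapsto\varepsilon\cdot\Theta_\xi(f)$ on $\J(V)$ is continuous, so it is the transpose of an endomorphism of $M$. We obtain a $\g$-equivariant map $E_m\otimes Q\to\End_K(M)$. Its source is finite-dimensional, so by (K) it takes values in the image of $U(\g)$. The adjoint representation on $U(\g)$ is semisimple, so the map lifts equivariantly to $U(\g)$. Composing with the antipode gives $u$. It is $G$-equivariant because $\bG$ is connected.
\end{proof}

\begin{thm}\label{cosocle}
Let $(\HH,\bP)$ be factorizable and $\I\ne0$, and assume {\rm(K)}. Then $(M^\flat)^\perp$ is the unique maximal proper closed subrepresentation of $\I$.
\end{thm}

\begin{proof}
It is a proper closed subrepresentation by Lemma \ref{restrict}. Let $W\subset\I$ be a closed subrepresentation containing some $f\notin(M^\flat)^\perp$. We must show that $W=\I$. For large $m$ consider
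$$
W_m=\{f'\in A\otimes V: E_mf'\subset W\}.
$$
This is a closed subspace. It is $H$-stable because $E_m$ and $W$ are.

We claim that $W_m\neq0$. By Lemma \ref{operators} there is a $\xi$ with $\Theta_\xi(f)\ne0$. The function $f'=s_0^{-m}\,u(s_0^m\otimes\xi)f$ lies in $A\otimes V$, and its germ is $\Theta_\xi(f)$. For $\varepsilon\in E_m$, comparing germs gives $\varepsilon f'=u(\varepsilon\otimes\xi)f$. This lies in $W$, since $W$ is $\g$-stable. So $f'$ is a nonzero element of $W_m$.

By Lemma \ref{unip}, $W_m^\circ$ contains a function whose reduction is a nonzero constant $v_m\in\ov V$. Multiply it by $E_m$ and restrict to $\DD$. We find that
$$
\ov{E_m|_\DD}\cdot v_m\ \subset\ \ov{W|_\DD}\ \subset\ k[z]\otimes\ov V.
$$
Let $\varphi\in k[z]$. Since $\ov s_0=1$, Proposition \ref{runge} shows that $\ov{E_m|_\DD}$ contains $\varphi\otimes\End\ov V$ for all large $m$. As $v_m\neq0$, it follows that $\ov{W|_\DD}$ contains $\varphi\otimes\ov V$. Thus $W|_\DD$ is dense in $K\langle z\rangle\otimes V$. By Lemma \ref{restrict}, $W$ is dense in $\I$, so $W=\I$.
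\end{proof}

In particular $\I$ is irreducible if and only if $(M^\flat)^\perp=0$. When $M$ is not simple, it therefore remains to decide whether some nonzero germ that kills $M^\flat$ converges on $\HH$.

\begin{prop}\label{converse}
Let $(\HH,\bP)$ be factorizable, with $\bP$ a Borel subgroup, and let $\I(\chi)\neq0$. Suppose that $d\chi$ is a $\Z_p$-linear combination of roots. Then $S^\perp\ne0$ for every proper submodule $S\subset M$.
\end{prop}

\begin{proof}
The formation of $S^\perp$ commutes with finite extensions of $K$. So we may enlarge $K$, and in particular assume that it splits $\bG$.

Consider the closed $\bG_\ad$-orbit in the projective space of the irreducible representation $F_1$. Take its Zariski closure in the projective space of $F_1^\circ$. The special fibre is a nonempty projective scheme whose $k^a$-points are the reductions of the $K^a$-points of the orbit. It is stable under $\ov\HH(k^a)$, because these elements lift to $\HH(K^a)$. By Borel's theorem it has a fixed point, and this must be the line of constants. After enlarging $K$ we obtain a highest weight vector $s\in F_1$, for some Borel subgroup $\bP'$, with $\|s-1\|<1$.

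Since $\nu$ is a regular weight, $s$ is nonzero exactly on the open $(\bP_\ad,\bP'_\ad)$-double coset. As $s(1)\neq0$, the group $\bP'$ is opposite to $\bP$. So this double coset is $\bP_\ad\bN'$, where $\bN'$ is the unipotent radical of $\bP'$. It contains $\Ad(\HH)$, because $s$ is a unit of $A$. Let $b:\HH_K\to\bP_\ad^{\mathrm{rig}}$ be the projection to the first factor.

View the roots as characters of $\bP_\ad$, and write $d\chi=\sum_\alpha c_\alpha\,d\alpha$ with $c_\alpha\in\Z_p$. Each $\alpha\circ b$ is a unit of the Tate algebra $A$ with value $1$ at the origin, so $\|\alpha\circ b-1\|<1$. The binomial series therefore defines $f=\prod_\alpha(\alpha\circ b)^{c_\alpha}\in A$. Its germ lies in $\J(\chi)$, so $f\in\I$ by Lemma \ref{restrict}. Moreover $f(1)=1$ and $\n'f=0$. So $f$ kills $\n'M$, which contains every proper submodule of $M$.
\end{proof}

\section{Multiplicity one}

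We now compare $\I=\I_1$ with the other summands in \eqref{decomp}. The graded case is the simpler one.

\begin{prop}\label{multA}
Let $(\HH,\bP)$ be graded and $g\notin PH$. Every continuous $H$-map $T:\I(\sigma)\to\I_g(\sigma')$ is zero.
\end{prop}

\begin{proof}
We may assume that $\I(\sigma)\neq0$. The open set $PgH$ meets the dense set $P\bN(L)$, so we may also assume that $g\in\bN(L)$. Since $g\notin H$, we have $|z_i(g)|>1$ for some $i$. Let $\lambda$ be a linear form on $V'$, and put $\ell(f)=\lambda((Tf)(g))$. By equivariance it is enough to show that every such $\ell$ vanishes. Note that $\ell$ is an eigenform for $\Ad(g^{-1})Y_\mu$.

The sum of the $\I[n]$ is the $\g$-submodule $K[\bN]\otimes V$. On it $\n$ acts locally nilpotently, by right translations. So the right translation $R_g=\exp(\log g)$ satisfies $R_g^{-1}Y_\mu R_g=\Ad(g^{-1})Y_\mu$. Hence $\ell\circ R_g^{-1}$ is a $Y_\mu$-eigenform on $K[\bN]\otimes V$, and it vanishes in all degrees but one. It follows that, for some $j$, the form $\ell$ kills every polynomial that vanishes to order $j$ at $g$.

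In particular $\ell$ kills $(1-z_i/z_i(g))^jK[z]\otimes V$. This space is dense in $\I$, because $1-z_i/z_i(g)$ is a unit of $K\langle z\rangle$. So $\ell=0$.
\end{proof}

Without a grading, we recover the double coset from the norms.

\begin{prop}\label{multB}
Let $(\HH,\bP)$ be factorizable and $\I_1(\sigma)\neq0$, and assume {\rm(K)}. If there is a topological $H$-isomorphism $T:\I_1(\sigma)\to\I_g(\sigma)$, then $g\in PH$.
\end{prop}

\begin{proof}
Write $\|\phi\|_g$ for the Gauss norm of $h\mapsto\phi(gh)$. For nonzero $s\in F_m$ put $\rho(s)=\|s\|_g/\|s\|_1$. The function $\rho$ is multiplicative.

Let $m$ be large. For $s,t\in F_m$, $\xi\in Q$, and any locally analytic $\phi\in\Ind_P^G(\sigma)$, we have
\begin{equation}\label{cross}
t\cdot u(s\otimes\xi)\phi=s\cdot u(t\otimes\xi)\phi .
\end{equation}
At the point $1$ this follows from Lemma \ref{operators}(ii). At the other points of $G$ it follows by right translation, since $u$ is $G$-equivariant.

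Choose $\phi\in\I_1$ and $\xi$ with $\Theta_\xi(\phi)\neq0$. Then $\phi_s=u(s\otimes\xi)\phi$ is nonzero for all $s\ne0$. Apply \eqref{cross} to $\phi$ and to $T\phi$, and recall that $T$ commutes with $U(\g)$. Taking norms gives
$$
\frac{\rho(s)}{\rho(t)}=\frac{\|T\phi_s\|_g}{\|\phi_s\|_1}\cdot\frac{\|\phi_t\|_1}{\|T\phi_t\|_g}\le\|T\|\,\|T^{-1}\|.
$$
This bound does not depend on $m$. Replacing $s$ and $t$ by high powers, we conclude that $\rho(s)=\rho(s_0)^m$ for all $m\ge1$ and all nonzero $s\in F_m$.

So $s\mapsto s(g\,\cdot)$ is a scalar multiple of an equivariant isometry $F_1\to A$. Its reduction sends the $\ov\HH$-fixed vector $\ov s_0$ to a nonzero constant. Thus $|s_0(g)|=\|s_0\|_g$. For $s\in F_m$ we get
$$
|(s_0^{-m}s)(g)|\le\|s\|_g/\|s_0\|_g^m=\|s\|_1=\|s_0^{-m}s\|_1.
$$
Evaluation at $g$ is therefore a bounded character of $B$. By Proposition \ref{runge} it extends to $C$. So the point $Pg\in X(L)$ is the image of a point $y\in\DD(K)$. The map $\DD(L^a)\to X(L^a)$ is Galois equivariant, and it is injective by Definition \ref{pairs}. Hence $y\in\DD(L)\subset H$, and $g\in Py\subset PH$.
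\end{proof}

\section{Principal series}

We can now deduce the theorems in the introduction. As an $H$-representation, $\Ind_P^G(\sigma)$ is the direct sum of the spaces of functions supported on the finitely many double cosets $PgH$. By \cite[Prop.~3.3.7]{Eme17}, the $\HH$-analytic vectors in such a space are the rigid analytic functions; compare \cite[\S9]{LS24}. This gives \eqref{decomp}.

The map $\phi\mapsto\phi(g\,\cdot)$ identifies $\I_g(\sigma)$ with the rigid induction from $g^{-1}\bP g$ of the conjugate of $\sigma$. The automorphism $\Ad(g)$ identifies the corresponding Verma modules. Propositions \ref{MP} and \ref{sat} hold for all parabolic subgroups, so we may assume that $g=1$.

Theorem \ref{mainA} now follows from Proposition \ref{MP}, Theorem \ref{lattice}, and Propositions \ref{homs} and \ref{multA}. In Theorem \ref{mainB} the pair $(\HH,\bP)$ is factorizable by Proposition \ref{sat}, and (K) holds, as explained at the start of Section \ref{irred}. Parts (a) and (c), and the final assertion, follow from Theorem \ref{cosocle} and Proposition \ref{multB}. The first sentence of (b) follows from Proposition \ref{converse} and Lemma \ref{restrict}. The counterexample in (b) is given below.

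\section{Two examples}\label{examples}

\subsection*{The group $\Sp_4(\Q_p)$}
Let $H$ be a pro-$p$ Iwahori subgroup, $\bP$ a Borel subgroup, and $\chi$ the trivial character. Any prime $p$ is allowed, whereas \cite{LS24} requires $p>5$. There are eight double cosets, and $M$ is the Verma module with trivial quotient. In rank two, each simple module in the block occurs exactly once in this Verma module, so $M$ has length eight. By Theorem \ref{mainA}, the rigid vectors in $\Ind_P^G(1)$ form a direct sum of eight representations of length eight, with no nonzero maps between distinct summands.

\subsection*{A uniform subgroup of $\GL_2(\Q_p)$}
Let $p$ be odd, and let $P$ be the group of lower triangular matrices. Put
$$
Y_0=\begin{pmatrix}p&p\\0&p\end{pmatrix},\qquad \Lambda=\Z_pY_0+p^2\mathfrak{gl}_2(\Z_p).
$$
Then $[\Lambda,\Lambda]\subset p^3\mathfrak{gl}_2(\Z_p)\subset p\Lambda$. So $H=\exp\Lambda$ is uniform, and it is saturated for $\omega(\exp Y)=1+\sup\{j:Y\in p^j\Lambda\}$.

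For suitable $K$, choose a continuous character $\psi:\Q_p^\times\to K^\times$ with $\psi(t)=\exp(p^{-1}\log t)$ on $1+p^2\Z_p$. Let $\chi$ be the restriction of $\psi\circ\det$ to $P$. We have $\Lambda\cap\Lie P\subset p^2\mathfrak{gl}_2(\Z_p)$. So $\chi$ is rigid analytic on $\HH_P$, and $\I_1\ne0$.

The Verma module $M$ has length two, and its socle has codimension one. The annihilator of the socle in $\J(\chi)$ is spanned by the germ of $\psi\circ\det$. Along the rigid curve $t\mapsto\exp(tY_0)$ in $\HH$, this germ is the series $\exp(2t)$, which does not converge on the closed unit disc. So $\soc(M)^\perp=0$ in $\I_1$. By Theorem \ref{cosocle}, $\I_1$ is irreducible, although $M$ is not simple.

Thus Theorem \ref{mainA}(a) does not extend to all saturated subgroups. The same germ spans the $\n$-invariants in $\J(\chi)$, for every choice of opposite Borel subgroup. So $\I_1$ contains no highest weight vector for any of them.

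\end{document}
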